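# The exact worst case of the Ishikawa iteration in convex metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the worst-case residual of the Ishikawa iteration for nonexpansive maps of Takahashi convex metric spaces is exactly the probability that a certain random walk avoids the origin. This gives rates of asymptotic regularity of optimal order, without uniform convexity and without summability assumptions. It also gives a necessary and sufficient condition on the parameters for asymptotic regularity. Under a mild restriction, the condition is already necessary in Banach spaces.

## 1. Introduction

A *convex metric space* [14] is a metric space $(X,d)$ with a map $W:X\times X\times[0,1]\to X$ such that
$$d(z,W(x,y,t))\le(1-t)\,d(z,x)+t\,d(z,y).\tag{W1}$$
This forces $W(x,y,0)=x$ and $W(x,y,1)=y$. Convex subsets of normed spaces, CAT(0) spaces and $W$-hyperbolic spaces are examples.

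Let $T:X\to X$ be nonexpansive and let $\lambda_n,s_n\in[0,1]$. The *Ishikawa iteration* starting at $x_0$ is
$$y_n=W(x_n,Tx_n,s_n),\qquad x_{n+1}=W(x_n,Ty_n,\lambda_n).$$
It is *asymptotically regular* if $d(x_n,Tx_n)\to0$.

### Previous results

**Uniformly convex spaces.** Tan and Xu [15], for uniformly convex Banach spaces, and Dhompongsa and Panyanak [8], for CAT(0) spaces, proved asymptotic regularity on bounded closed convex sets when
$$\sum\lambda_n(1-\lambda_n)=\infty,\qquad \limsup s_n<1,\qquad \sum s_n(1-\lambda_n)<\infty.\tag{1}$$
Leuştean [11, Theorem 4.7] made this quantitative in $W$-hyperbolic spaces with a monotone modulus of uniform convexity $\eta$. His data are:

- $b>0$, a bound on the distance from $x_0$ to a fixed point;
- $\theta:\mathbb N\to\mathbb N$ with $\sum_{i\le\theta(k)}\lambda_i(1-\lambda_i)\ge k$;
- $L,N_0$ with $s_n\le1-1/L$ for $n\ge N_0$;
- $\gamma$, a Cauchy modulus for $\sum s_n(1-\lambda_n)$.

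For $\varepsilon\le4Lb$, he obtains $d(x_n,Tx_n)<\varepsilon$ whenever
$$n\ge\theta\left(\left\lceil\frac{2L(b+1)}{\varepsilon\,\eta(b,\varepsilon/(2Lb))}\right\rceil+\gamma\Big(\frac{\varepsilon}{8b}\Big)+N_0+1\right).\tag{2}$$
For CAT(0) spaces he improves the first summand to order $\varepsilon^{-2}$. The term with $\gamma$ remains, and it can grow arbitrarily fast. In [12], approximate fixed points replace the fixed point.

Suzuki and Takahashi [13] proved weak convergence without the last condition in (1), in uniformly convex Banach spaces with Opial's property or a Fréchet differentiable norm. They also allow $\sum\lambda_ns_n=\infty$ in place of the first condition. Their theorem gives no rate.

**General normed spaces.** For $s_n\equiv0$, Cominetti, Soto and Vaisman [5], extending Baillon and Bruck [1], proved
$$\|x_n-Tx_n\|\le\frac{\operatorname{diam}X}{\sqrt{\pi\sum_{i<n}\lambda_i(1-\lambda_i)}}.\tag{3}$$
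The constant is sharp [3]. Foglia and Colao [9] carried (3) over to Hadamard spaces using (W1). A constant sequence $s_n\equiv s<1$ reduces to (3), applied to $T\circ((1-s)I+sT)$.

For variable $s_n$, the results I know treat the inner step as a summable error. Deng's theorem [7], as improved in [10], and the rates of Bravo, Cominetti and Pavez-Signé [4] give asymptotic regularity when $s_n\to0$ and $\sum\lambda_ns_n<\infty$, together with divergence conditions on $\lambda_n$.

Tight bounds for general Mann schemes, including Ishikawa's, are given implicitly by nested optimal transport problems [2, 6]. Finding conditions under which these bounds tend to zero is left open in [2].

### New results

Put
$$\mu_i=\lambda_i(1-s_i),\qquad p_i=\mu_i(1-\mu_i),\qquad q_i=\lambda_i(1-\lambda_i)s_i,$$
$$v_i=p_i+q_i=\lambda_i(1-\lambda_i)+\lambda_i^2s_i(1-s_i),\qquad \sigma_n=\sum_{i<n}v_i.$$
Let $\xi_i,\xi_i'$ $(i\ge0)$ be independent random variables taking the values $0,1,2$ with probabilities $1-\lambda_i,\ \mu_i,\ \lambda_is_i$. Then $Z_i=\xi_i'-\xi_i$ is symmetric, with
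$$\mathbb P(Z_i=1)=p_i,\qquad \mathbb P(Z_i=2)=q_i,\qquad \mathbb P(Z_i=0)=1-2v_i\ge\tfrac13 .$$
In particular $v_i\le1/3$; also $p_i,q_i\le1/4$. Define
$$R_n=\mathbb P\big(1+Z_{n-1}+\dots+Z_j\ne0\ \text{ for all }0\le j<n\big).$$

Let $D_n$ be the largest of the numbers $d(x_0,Tx_i)$, $i\le n$, and $d(x_0,Ty_i)$, $i<n$. Then $D_n\le\operatorname{diam}X$, and $\sup_nD_n<\infty$ if $(x_n)$ is bounded. If $d(x_0,z)\le b$ and $d(z,Tz)\le\delta$, induction with (W1) gives $D_n\le2b+(2n+1)\delta$. So $D_n\le2b$ if $T$ has a fixed point, or arbitrarily good approximate fixed points, within distance $b$ of $x_0$.

**Theorem 1 (exact worst case).** *In every convex metric space,*
$$d(x_n,Tx_n)\le D_nR_n.$$
*There are a convex metric space of diameter $1$, an isometric self-map $T$ with a fixed point, and a point $x_0$, such that $d(x_n,Tx_n)=R_n$ for all $n$ and all parameter sequences.*

**Theorem 2 (explicit bound).** *If $\kappa\ge 0$ and $q_i\le\kappa p_i$ for $i<n$, then $R_n\le(1+2\kappa)/\sqrt{\pi\sigma_n}$. In particular, if $s_i\le s<1$ for $i<n$, then in every convex metric space*
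$$d(x_n,Tx_n)\le\frac{1+s}{1-s}\cdot\frac{D_n}{\sqrt{\pi\sum_{i<n}\big[\lambda_i(1-\lambda_i)+\lambda_i^2s_i(1-s_i)\big]}}.\tag{4}$$

For $s=0$ this recovers (3) with its sharp constant. To treat arbitrary parameters, put
$$K_n=1+\max\Big\{\sigma_n-\sigma_m:\ 0\le m\le n,\ \sum_{m\le i<n}p_i\le1\Big\},\qquad K_n^*=\max_{j\le n}K_j.$$

**Theorem 3 (two-sided bound).** *For all parameter sequences and all $n$,*
$$\frac1{16000}\sqrt{\frac{K_n}{1+\sigma_n}}\ \le\ R_n\ \le\ 1000\sqrt{\frac{K_n^*}{1+\sigma_n}}.$$

The constants have not been optimized.

**Theorem 4 (exact criterion).** *For given $(\lambda_n),(s_n)$, the following are equivalent.*

(a) *Every bounded Ishikawa orbit of every nonexpansive self-map of a convex metric space is asymptotically regular.*

(b) $K_n/(1+\sigma_n)\to0$.

*If $\limsup\mu_n<1$ and (b) fails, then asymptotic regularity fails for a nonexpansive self-map, with a fixed point, of a bounded closed convex subset of a Banach space.*

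The restriction $\limsup\mu_n<1$ holds if $\limsup\lambda_n<1$, or if $\liminf s_n>0$. It also holds throughout Ishikawa's original range $\lambda_n\le s_n$, which is the version of the scheme considered in [2]. For that version, Theorem 4 answers the question of [2]. I do not claim that (b) is necessary within uniformly convex spaces.

The direct improvement of Leuştean's theorem is as follows.

**Corollary 5.** *Let $X$ be any convex metric space.*

(i) *Suppose $(x_n)$ is bounded and $\sigma_n\to\infty$. If either $\limsup s_n<1$ or $\sum\lambda_n(1-\lambda_n)s_n<\infty$, then $d(x_n,Tx_n)=O(\sigma_n^{-1/2})$.*

(ii) *Given only $b,\theta,L,N_0$ as above, $d(x_n,Tx_n)<\varepsilon$ for all*
$$n>\theta\left(\left\lceil\frac{4b^2(2L-1)^2}{3\varepsilon^2}\right\rceil+N_0\right).$$

(iii) *For all parameter sequences and every $n$, some rotation of the Euclidean unit disc has an orbit with $|x_n-Tx_n|\ge1/(4\sqrt{1+\sigma_n})$.*

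Thus uniform convexity, all axioms on $W$ other than (W1), and either one of the last two conditions in (1) can be dropped. The moduli $\eta$ and $\gamma$ disappear from (2). The resulting uniform rate has optimal order even in the plane. Since $v_i\ge\lambda_is_i(1-s_i)$, part (i) also covers both parameter regimes of [13].

Bounding residuals by survival probabilities is the idea of [5]. The walk there has steps $0,\pm1$, whereas ours can jump over the origin; Sections 4 and 5 control these jumps. The normed space in Section 6 is a version of the recursive transport construction of [2, 3, 6].

## 2. Proof of Theorem 1

We build the extremal space from formal expressions, called *terms*:

- the constants $o$ and $\ast$ are terms;
- if $u\ne\ast$ is a term, so is $\mathsf T(u)$;
- if $u\ne u'$ are terms and $0<t<1$, so is $\mathsf W_t(u,u')$.

Let $\mathcal F$ be the set of terms, and let the size $|u|$ be the number of symbols in $u$. Define $Tu=\mathsf T(u)$ for $u\ne\ast$, and $T\ast=\ast$. Define $W(u,u',t)=\mathsf W_t(u,u')$ when this is a term. In the remaining cases put $W(u,u,t)=W(u,u',0)=u$ and $W(u,u',1)=u'$.

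A *state* is a pair $(u,k)$ consisting of a term and a *counter* $k\in\mathbb N$. All states $(\ast,k)$ are identified. The *descent from $u$* is the Markov chain started at $(u,0)$ with these rules:

- $(\mathsf T(z),k)$ moves to $(z,k+1)$;
- $(\mathsf W_t(z,z'),k)$ moves to $(z,k)$ with probability $1-t$, and to $(z',k)$ with probability $t$;
- the chain stops at a constant.

Sizes strictly decrease along a descent. Let $\rho(u,u')$ be the probability that independent descents from $u$ and $u'$ have no state in common. Clearly $\rho$ is symmetric and $\rho(u,u)=0$.

**Lemma 6.**

(i) $\rho(Tu,Tu')=\rho(u,u')$ *and* $\rho(o,Tu)=1$.

(ii) *For $w=\mathsf W_t(u,u')$ and every term $z$,*
$$\rho(z,w)\le(1-t)\rho(z,u)+t\rho(z,u').$$
*Equality holds if $z$ is not a $\mathsf W$-term, or if $z\ne w$ and $|z|\le|w|$.*

(iii) *$\rho$ is a metric.*

*Proof.* (i) After its initial state, the descent from $\mathsf T(u)$ is a descent from $u$ with all counters increased by one. The state $\ast$ is unaffected by this shift. Both assertions follow.

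(ii) The descent from $w$ consists of $(w,0)$ followed by a descent from $u$ or $u'$, chosen with probabilities $1-t$ and $t$. Deleting $(w,0)$ can only increase the probability of disjointness. The deletion changes nothing if the descent from $z$ cannot visit $(w,0)$, and this is so in the two stated cases.

(iii) Up to order, each pair of distinct terms has one of the following types (recall that $\ast=T\ast$):

- **A:** $(o,Tu)$;
- **B:** $(Tu,Tu')$ with $u\ne u'$;
- **C:** $(z,w)$ as in one of the equality cases of (ii).

For types B and C, parts (i) and (ii) express $\rho$ through pairs of smaller total size. Positivity follows by induction, since in type C at least one of $u,u'$ differs from $z$.

For the triangle inequality we use the standard coalescing construction. Choose one random successor independently at each state, and let all descents follow these choices. Only finitely many states matter for three given terms. Two given disjoint paths are both followed with probability equal to the product of their individual probabilities. Hence the probability of disjointness is still $\rho$.

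In this construction, descents that meet stay together. So
$$\rho(u,u')=\mathbb P(\text{the descents from $u$ and $u'$ end in different states}),$$
which satisfies the triangle inequality. ∎

Thus $(\mathcal F,\rho,W)$ is a convex metric space of diameter $1$, and $T$ is an isometry fixing $\ast$. Let $\bar x_i,\bar y_i$ be its Ishikawa iterates from $\bar x_0=o$. We claim that
$$\rho(\bar x_n,T\bar x_n)=R_n.\tag{5}$$

The descent from $\bar x_n$ passes through $\bar x_n,\bar x_{n-1},\dots,\bar x_0$, where $\bar x_{i+1}=\bar x_i$ if $\lambda_i=0$. Its counter increments from $\bar x_{i+1}$ to $\bar x_i$ are independent and distributed as the $\xi_i$. The descent from $T\bar x_n$ first moves to $(\bar x_n,1)$ and then does the same, with increments $\xi_i'$. The counters at $\bar x_j$ therefore differ by $1+Z_{n-1}+\dots+Z_j$. If this vanishes for some $j$, the descents meet.

Conversely, suppose they share a state whose term is none of the $\bar x_j$. That state lies strictly between $\bar x_{i+1}$ and $\bar x_i$, for an index $i$ determined by its size. Its term is $T\bar y_i$, $\bar y_i$ or $T\bar x_i$. Its counter exceeds the counter at $\bar x_{i+1}$ by $0$, $1$ or $1$, respectively. So the counters already agreed at $\bar x_{i+1}$. This proves (5), and with it the second assertion of Theorem 1.

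Now let $X,T,x_0$ be arbitrary. Evaluate each subterm $u$ of $T\bar x_n$ as a point $\hat u\in X$, reading $o$ as $x_0$. Then $\bar x_i,\bar y_i$ evaluate to $x_i,y_i$. For any two such subterms,
$$d(\hat u,\hat u')\le D_n\,\rho(u,u').$$
This follows by induction on $|u|+|u'|$, the case $u=u'$ being trivial. Type A holds by the definition of $D_n$, because every $\mathsf T$-subterm is some $T\bar x_i$ with $i\le n$ or some $T\bar y_i$ with $i<n$. Type B follows from nonexpansiveness. Type C follows from (W1) and the equality in Lemma 6(ii). Together with (5), this proves Theorem 1. ∎

## 3. Estimates for the walk

**Lemma 7.** *Let $I$ be a finite set of indices. Put $Y=\sum_{i\in I}Z_i$, $\sigma=\sum_{i\in I}v_i$ and $w(k)=\mathbb P(Y=k)$. Then $2\sigma\le\mathbb EY^2\le8\sigma$, and:*

(i) $w(k)\ge w(k+2)$ *for all $k\ge0$;*

(ii) $w(0)+w(1)\le1/\sqrt{\pi\sigma}$.

*Proof.* The variance bounds follow from $\mathbb EZ_i^2=2p_i+8q_i$.

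(i) The function $\Delta(k)=w(k-1)-w(k+1)$ is odd. We show that it is nonnegative for $k\ge1$. This is clear for $I=\emptyset$. Adding an index $i$ replaces $\Delta(k)$ by
$$(1-2v_i)\Delta(k)+p_i\big(\Delta(k-1)+\Delta(k+1)\big)+q_i\big(\Delta(k-2)+\Delta(k+2)\big).$$
For $k\ge2$ all terms are nonnegative. For $k=1$ the only possibly negative term is $q_i\Delta(-1)=-q_i\Delta(1)$. The first term absorbs it, since $1-2v_i\ge1/3>q_i$.

(ii) Assume $\sigma>0$. The characteristic function of $Z_i$ is
$$\varphi_i(\omega)=1-4p_i\sin^2(\omega/2)-4q_i\sin^2\omega.\tag{6}$$
It is nonnegative, being the squared modulus of the characteristic function of $\xi_i$. With $\alpha=\sigma^{-1}\sum_Ip_i$, the inequality $1-x\le e^{-x}$ and convexity of the exponential give
$$\prod_{i\in I}\varphi_i(\omega)\le\alpha e^{-4\sigma\sin^2(\omega/2)}+(1-\alpha)e^{-4\sigma\sin^2\omega}.$$
By Fourier inversion,
$$w(0)+w(1)=\frac1\pi\int_0^\pi(1+\cos\omega)\prod_{i\in I}\varphi_i(\omega)\,d\omega,$$
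so it suffices to treat the two exponentials separately.

For the first, use $1+\cos\omega\le2\cos(\omega/2)$ and substitute $u=\sin(\omega/2)$. This gives the bound
$$\frac4\pi\int_0^\infty e^{-4\sigma u^2}du=\frac1{\sqrt{\pi\sigma}}.$$
For the second, the term with $\cos\omega$ vanishes by symmetry about $\pi/2$. Since $\sin\omega\ge2\omega/\pi$ on $[0,\pi/2]$, the rest is at most
$$\int_0^\infty e^{-4\sigma u^2}du=\frac{\sqrt\pi}{4\sqrt\sigma}\le\frac1{\sqrt{\pi\sigma}}.\qquad∎$$

Let $\chi(x)=\max\{-1,\min\{1,x\}\}$. For real $x$ put
$$H_m(x)=\mathbb E\,\chi(x+Z_0+\dots+Z_{m-1}),$$
so that $H_{m+1}(x)=\mathbb EH_m(x+Z_m)$.

**Lemma 8.** *The function $H_m$ is odd, nondecreasing, linear on $[-1,1]$ and concave on $[0,\infty)$. Moreover $H_m(1)\le1/\sqrt{\pi\sigma_m}$, and*
$$H_m(x)\ge\frac{x}{10\sqrt{1+\sigma_n}}\qquad\text{for } m\le n,\quad 0\le x\le\sqrt{1+\sigma_n}.\tag{7}$$

*Proof.* Take $I=\{0,\dots,m-1\}$ in Lemma 7. By symmetry $H_m$ is odd. It is affine on each $[k,k+1]$, $k\in\mathbb Z$, with slope $w(k)+w(k+1)$. Lemma 7 now gives everything except (7).

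Let $a=1+4\sqrt{\sigma_m}$. The quantity $\chi(a+Y)+\chi(a-Y)$ is nonnegative, and it equals $2$ when $|Y|\le a-1$. Chebyshev's inequality gives $H_m(a)\ge1/2$. By concavity and monotonicity, $H_m(x)\ge\frac12\min\{1,x/a\}$ for $x\ge0$. Finally, $a\le5\sqrt{1+\sigma_n}$. ∎

For $x\in\mathbb Z$, let $U_m(x)$ be the probability that
$$x,\quad x+Z_{m-1},\quad\dots,\quad x+Z_{m-1}+\dots+Z_0$$
are all nonzero. Then $U_m$ is even, $U_m(0)=0$, and $R_n=U_n(1)$. For $x\neq0$ we have $U_{m+1}(x)=\mathbb EU_m(x+Z_m)$. Also,
$$U_m(x)\ge H_m(|x|).\tag{8}$$
Indeed, paths that hit $0$ contribute zero to $H_m(|x|)$, by symmetry of the remaining steps. On the other paths, $\chi\le1$.

The lower bounds use the Paley–Zygmund inequality: for $A\ge0$ and $0<\alpha<1$,
$$\mathbb P(A\ge\alpha\,\mathbb EA)\ge(1-\alpha)^2(\mathbb EA)^2/\mathbb EA^2.$$

**Lemma 9.** *Let $(M_k)_{k\le N}$ be a martingale with $M_0=0$ and increments bounded by $2$ in absolute value. Suppose the sum of the conditional variances of the increments always lies in $[V,2V]$, where $V\ge1$. Then $\mathbb P(|M_N|\ge\sqrt V/2)\ge1/50$.*

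*Proof.* Let $u_k$ be the conditional variance of the $k$th increment, and let $m_2=\mathbb EM_N^2\ge V$. The conditional expectation of $M_k^4-M_{k-1}^4$ is at most
$$(6M_{k-1}^2+8|M_{k-1}|+4)u_k\le(8M_{k-1}^2+12)u_k.$$
Since $u_k$ is predictable, $\mathbb E[M_{k-1}^2u_k]\le\mathbb E[M_N^2u_k]$. Summing gives
$$\mathbb EM_N^4\le(16V+12)m_2\le28m_2^2.$$
By Paley–Zygmund, $\mathbb P(M_N^2\ge m_2/4)\ge9/(16\cdot28)>1/50$. ∎

## 4. Proof of Theorem 2

Put $a=2\kappa$. We first show that, for $j<n$,
$$q_j\big(H_j(a+1)-H_j(a-1)\big)\le p_jH_j(a).\tag{9}$$
If $a=0$, both sides vanish. Otherwise, since $q_j\le ap_j/2$, it suffices to check that
$$\frac{H_j(a+1)-H_j(a-1)}2\le\frac{H_j(a)}a.$$
For $a\ge1$, this compares the chord slopes of a concave function on $[a-1,a+1]$ and $[0,a]$. For $0<a<1$, the right side is the largest slope of $H_j$. So (9) holds.

Next we prove, by induction on $j\le n$, that
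$$U_j(x)\le H_j(x+a)\qquad\text{for all integers }x\ge1.$$
For $j=0$ both sides equal $1$. For the inductive step, compare
$$U_{j+1}(x)=\mathbb EU_j(x+Z_j)\qquad\text{and}\qquad H_{j+1}(x+a)=\mathbb EH_j(x+a+Z_j).$$
If $x\ge2$, the comparison holds term by term, because $U_j(0)=0\le H_j(a)$. If $x=1$, it holds term by term for $Z_j\ge0$. The values $Z_j=-1,-2$ contribute to the first expectation
$$q_jU_j(-1)=q_jU_j(1)\le q_jH_j(a+1).$$
They contribute $p_jH_j(a)+q_jH_j(a-1)$ to the second, so (9) completes the induction.

By Lemma 8,
$$R_n\le H_n(1+a)\le(1+a)H_n(1)\le\frac{1+2\kappa}{\sqrt{\pi\sigma_n}}.$$
Finally, $p_i\ge\lambda_i(1-\lambda_i)(1-s_i)$. If $s_i\le s$, we may therefore take $\kappa=s/(1-s)$, and Theorem 1 gives (4). ∎

## 5. Proof of Theorem 3 and Corollary 5

### The upper bound

Fix $n$ and write $K=K_n^*\ge1$. Put $t_k=\sigma_n-\sigma_{n-k}$ for $0\le k\le n$. Under $\mathbb P_{j,x}$, let $(S_k)_{j\le k\le n}$ be the walk with
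$$S_j=x,\qquad S_k=S_{k-1}+Z_{n-k}.$$
Let $\tau$ be the time of its first zero, with $\tau=\infty$ if there is none. Then $R_n=\mathbb P_{0,1}(\tau=\infty)$.

**Step 1.** *Suppose $t_n-t_j\ge3K$, and let $l$ be the first index with $t_l-t_j\ge3K$. Then $\mathbb P_{j,1}(\tau\le l)\ge1/75$.*

We have $t_l-t_j\le4K$. Consider $k\le l$ with $t_k-t_j\ge K$, and put $Y=S_k-1$. By the definition of $K_{n-j}$, the $p_i$ with $n-k\le i<n-j$ have sum greater than $1$. Since $\mathbb E(-1)^{Z_i}=1-4p_i\in[0,1]$,
$$\mathbb P(Y\text{ is odd})\ge\tfrac12(1-e^{-4})>0.49.$$
As $\mathbb EY^2\le32K$, we also have $\mathbb P(|Y|\ge16\sqrt K)\le1/8$. There are at most $17\sqrt K$ odd integers of absolute value less than $16\sqrt K$. By Lemma 7(i), none is more likely than $-1$. Therefore
$$\mathbb P_{j,1}(S_k=0)\ge\frac{0.365}{17\sqrt K}\ge\frac1{50\sqrt K}.$$

Let
$$\Lambda=\sum_{j<k\le l}(t_k-t_{k-1})\mathbf 1_{\{S_k=0\}}.$$
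The indices just considered carry total weight at least $2K$, so $\mathbb E\Lambda\ge\sqrt K/25$. On the other hand, the Markov property and Lemma 7(ii) give, for $i\le l$,
$$\mathbb E[\Lambda\mid\tau=i]\le\frac13+\sum_{i<k\le l}\frac{t_k-t_{k-1}}{\sqrt{\pi(t_k-t_i)}}\le\frac13+\int_0^{4K}\frac{dt}{\sqrt{\pi t}}\le3\sqrt K,$$
where terms of zero weight are omitted. Since $\Lambda=0$ on $\{\tau>l\}$, Step 1 follows.

**Step 2.** $A:=\mathbb E_{0,1}|S_{\tau\wedge n}|\le426\sqrt K$.

Put
$$g_j(x)=\mathbb E_{j,x}|S_{\tau\wedge n}|-|x|,\qquad g^*=\max_{j\le n}g_j(1).$$
Then $g_n\equiv0$, $g_j(0)=0$ and $g_j(-1)=g_j(1)$. In particular $g^*\ge0$. The process $|S_k|$ is a martingale until the walk first enters $\{-1,0,1\}$. Stopping at that time, or at time $n$, shows that $g_j(x)\le g^*$ for all $j,x$.

Choose $j$ with $g_j(1)=g^*$. For every $j\le k\le n$,
$$\mathbb E_{j,1}|S_{\tau\wedge k}|-1\le\mathbb E_{j,1}|S_k-1|\le\sqrt{8(t_k-t_j)}.$$
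If $t_n-t_j<3K$, this gives $g^*\le\sqrt{24K}$. Otherwise take $l$ from Step 1. By the Markov property,
$$g^*=\mathbb E_{j,1}|S_{\tau\wedge l}|-1+\mathbb E_{j,1}\big[g_l(S_l)\mathbf 1_{\{\tau>l\}}\big]\le\sqrt{32K}+\tfrac{74}{75}g^*.$$
In both cases $g^*\le425\sqrt K$. Since $A\le1+g^*$, Step 2 follows.

**Step 3.** If $\sigma_n<4$, the claimed upper bound exceeds $1$. Otherwise put $h=\sqrt{\sigma_n}\ge2$. Under $\mathbb P_{0,1}$, let $\nu$ be the first $k$ such that $S_k=0$, or $|S_k|\ge h$, or $k=n$.

We have $\nu\le\tau\wedge n$, and $|S_k|$ is a submartingale, so $\mathbb E|S_\nu|\le A$. Also $|S_\nu|\le h+2\le2h$. Since $S_k^2-2t_k$ is a submartingale,
$$2\,\mathbb Et_\nu\le\mathbb ES_\nu^2\le2hA.$$
If $\tau=\infty$, then $|S_\nu|\ge h$ or $t_\nu=\sigma_n$. Markov's inequality now gives
$$R_n\le\frac Ah+\frac{hA}{\sigma_n}\le852\sqrt{\frac K{\sigma_n}}\le1000\sqrt{\frac K{1+\sigma_n}}.$$

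### The lower bound

If $K_n\le4$, the bound follows from (7) and (8), which give $R_n\ge1/(10\sqrt{1+\sigma_n})$.

Suppose $K_n>4$, and let $m$ attain the maximum defining $K_n$. Then
$$\sum_{m\le i<n}q_i\ge K_n-2\ge K_n/2.$$
Let $\mathcal E$ be the event that $Z_m,\dots,Z_{n-1}$ are all even. Since $1-2p\ge16^{-p}$ on $[0,1/4]$, we have $\mathbb P(\mathcal E)\ge1/16$. On $\mathcal E$, the walk stays odd during these steps, so it avoids $0$.

Conditionally on $\mathcal E$, these $Z_i$ are independent and symmetric, with variances at least $8q_i$. Their sum $Y$ thus has conditional variance at least $4K_n$. By Lemma 9, with conditional probability at least $1/50$ we have $|Y|\ge\sqrt{K_n}$, and hence $|1+Y|\ge\sqrt{K_n}/2$. Since $K_n\le1+\sigma_n$, (8) and (7) give
$$R_n\ge\frac1{800}H_m\Big(\frac{\sqrt{K_n}}2\Big)\ge\frac1{16000}\sqrt{\frac{K_n}{1+\sigma_n}}.\qquad∎$$

### Proof of Corollary 5

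(i) If $s_i\le1-1/L$ for $i\ge N_0$, then $v_i\le Lp_i$ for these $i$, so $K_n^*\le1+L+N_0/3$. If $\sum q_i<\infty$, then $K_n^*\le2+\sum q_i$. Apply Theorems 1 and 3.

(ii) By (W1), the point $x_{N_0}$ is still within distance $b$ of the fixed point. Let $M=\lceil4b^2(2L-1)^2/(3\varepsilon^2)\rceil$. For $n>\theta(M+N_0)$ we have $\sum_{N_0\le i<n}v_i\ge M$. Apply (4) to the iteration restarted at $x_{N_0}$:
$$d(x_n,Tx_n)\le\frac{2b(2L-1)}{\sqrt{\pi M}}<\varepsilon.$$

(iii) Let $T$ be the rotation by $\omega$, let $x_0=1\in\mathbb C$, and put $u=\sin(\omega/2)$. Then $x_n$ is the characteristic function of $\sum_{i<n}\xi_i$ at $\omega$. By (6),
$$|x_n-Tx_n|^2=4u^2\prod_{i<n}\varphi_i(\omega)\ge4u^2(1-16\sigma_nu^2).$$
Choose $u^2=1/(32(1+\sigma_n))$. ∎

## 6. Proof of Theorem 4

If (b) holds, then $\sigma_n\to\infty$, because $K_n\ge1$. As $\sigma_n$ is nondecreasing, it follows that $K_n^*/(1+\sigma_n)\to0$. Theorems 1 and 3 give (a). Conversely, (a) applied to the extremal space gives $R_n\to0$, and Theorem 3 gives (b). It remains to prove the Banach space assertion.

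### A normed example

For a metric space $E$, let $\mathcal P(E)$ be the set of finitely supported probability measures on $E$, and let $\delta_z$ denote a Dirac mass. Give the finitely supported signed measures of mass zero the Kantorovich–Rubinstein norm. Thus $\|u-u'\|$ is the optimal transport cost between $u,u'\in\mathcal P(E)$. After a translation, $\mathcal P(E)$ is a convex subset of a normed space.

Start with $E_0=\{o,\ast\}$, the two points being at distance $1$. Define
$$E_{k+1}=\{o\}\cup\{[u]:u\in\mathcal P(E_k)\},\qquad d(o,[u])=1,\qquad d([u],[u'])=\|u-u'\|.$$
Here $[u]$ is a formal symbol, except that $[\delta_\ast]=\ast$. By induction, $E_k$ has diameter $1$ and is a metric subspace of $E_{k+1}$. Put
$$C=\mathcal P\Big(\bigcup_kE_k\Big),\qquad Tu=\delta_{[u]},\qquad x_0=\delta_o.$$
Then $T:C\to C$ is an isometry fixing $\delta_\ast$. It extends to the closure of $C$ in the completion of the normed space. Because $Tu'$ is a Dirac mass,
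$$u\mapsto\|u-Tu'\|\quad\text{is affine on }C.\tag{10}$$

Define an affine map $\Gamma:C\to\mathcal P(\mathbb N\cup\{\infty\})$ recursively. Put $\Gamma\delta_o=\delta_0$ and $\Gamma\delta_\ast=\delta_\infty$, and let $\Gamma(Tu)$ be $\Gamma u$ shifted by $1$. With total variation distance normalized to be at most $1$,
$$d_{TV}(\Gamma u,\Gamma u')\le\|u-u'\|.$$
Indeed, this holds for Dirac masses on $E_0$. If it holds for Dirac masses on $E_k$, averaging over an optimal transport plan gives it on $\mathcal P(E_k)$. It then holds for Dirac masses on $E_{k+1}$.

The measure $\Gamma x_j$ is the law of $\sum_{i<j}\xi_i$. For $m\le l$, test $\Gamma x_m$ and $\Gamma Tx_l$ against the function $z\mapsto\mathbb E\chi(z-\sum_{i<m}\xi_i')$, which takes values in $[-1,1]$. This gives
$$\|x_m-Tx_l\|\ge\tfrac12\,\mathbb EH_m(Y_{m,l}),\qquad Y_{m,l}=1+\sum_{m\le i<l}\xi_i.\tag{11}$$
Write $r_j=\|x_j-Tx_j\|$.

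**Proposition 10.** *In this example, if $m<n$ and $B=\sum_{m\le i<n}\lambda_i(1-\lambda_i)\ge4$, then*
$$\Big(1+2\sum_{m\le i<n}\mu_i\Big)\max_{m\le j\le n}r_j\ \ge\ 10^{-5}\sqrt{\frac B{1+\sigma_n}}.$$

*Proof.* Put $a(j,l)=\|x_j-Tx_l\|$. By (10), the isometry of $T$, and $\|y_j-Tx_j\|=(1-s_j)r_j$,
$$\begin{aligned}a(j+1,l)&=(1-\lambda_j)a(j,l)+\lambda_j\|y_j-x_l\|\\&\ge(1-\lambda_j)a(j,l)+\lambda_ja(l,j)-\mu_jr_j.\end{aligned}\tag{12}$$

Run a Markov chain on $\{m,\dots,n\}^2$, starting at $(n,n)$. From $(j+1,l)$ with $j\ge m$, it moves to $(j,l)$ with probability $1-\lambda_j$. With probability $\lambda_j$ it *swaps*, moving to $(l,j)$. We say that this step uses the index $j$. The chain stops when its first coordinate equals $m$; call the final state $(m,l^*)$.

Think of the coordinates as two tokens. Each step lowers the first token by one and may then exchange their roles. One token travels all the way from $n$ to $m$. So every index in $[m,n)$ is used at least once and at most twice. Iterating (12) gives
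$$r_n+2\sum_{m\le j<n}\mu_jr_j\ge\mathbb E\,a(m,l^*).\tag{13}$$

Let $G(j,l)=1+2\sum_{i<l}\lambda_i-2\sum_{i<j}\lambda_i$. Then
$$G(j,l)=G(j+1,l)+2\lambda_j,\qquad -G(l,j)=G(j+1,l)-2(1-\lambda_j).$$
Hence $(-1)^{\text{number of swaps}}\,G$ is a martingale along the chain, starting at $1$. Its increments are bounded by $2$. A step using $j$ has conditional variance $4\lambda_j(1-\lambda_j)$, so the total conditional variance lies in $[4B,8B]$. Since $G(m,l^*)>0$, Lemma 9 shows that with probability at least $1/50$,
$$G(m,l^*)\ge\sqrt B-1\ge\sqrt B/2.$$

Fix $l\ge m$ with $G(m,l)\ge\sqrt B/2$, and let $Y=Y_{m,l}$. Since $\mathbb E\xi_i\ge\lambda_i$, we have $\mathbb EY\ge G(m,l)/2\ge\sqrt B/4$. Also $\operatorname{Var}Y\le2\,\mathbb EY$ and $\mathbb EY\ge1$, so $\mathbb EY^2\le3(\mathbb EY)^2$. Paley–Zygmund gives $\mathbb P(Y\ge\sqrt B/8)\ge1/12$. By (11), (7) and $B\le\sigma_n$,
$$a(m,l)\ge\frac1{24}H_m\Big(\frac{\sqrt B}8\Big)\ge\frac1{1920}\sqrt{\frac B{1+\sigma_n}}.$$
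Insert this in (13), noting that $50\cdot1920<10^5$. ∎

### End of the proof

Assume that $\limsup\mu_n<1$ and that (b) fails. We show that $r_n\not\to0$.

If $(\sigma_n)$ is bounded, then (11) with $m=l=n$ and (7) give $r_n\ge1/(20\sqrt{1+\sigma_n})$, which suffices.

Otherwise $\sigma_n\to\infty$, and there is $c>0$ with $K_n\ge c(1+\sigma_n)$ for infinitely many $n$. For such $n$, let $m_1$ attain the maximum defining $K_n$. Let $m_2$ be the least index with $\sigma_{m_2}\ge\sigma_n/2$, and put $m=\max\{m_1,m_2\}$.

Along these $n$ we have $m\to\infty$ and $\sum_{m\le i<n}p_i\le1$. Since $p_i=\mu_i(1-\mu_i)$ and $\limsup\mu_i<1$, the sums $\sum_{m\le i<n}\mu_i$ stay bounded. Moreover,
$$B\ge\sum_{m\le i<n}q_i\ge\sigma_n-\sigma_m-1\ge\min\Big\{K_n-1,\ \frac{\sigma_n}2-\frac13\Big\}-1.$$
Thus $B\to\infty$, and $B/(1+\sigma_n)$ is eventually bounded away from zero. By Proposition 10, so is $\max_{m\le j\le n}r_j$. As $m\to\infty$, the residuals do not tend to zero. ∎

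## 7. Two examples

**Dependence on $L$.** If $s_i\le1-1/L$ for all $i$, then $K_n^*\le L+1$, so
$$R_n\le1000\sqrt{\frac{L+1}{1+\sigma_n}}.$$
For $\lambda_i\equiv1/2$, $s_i\equiv1-1/L$ and $n\ge L$, we have $K_n\ge L/4$. By Theorem 3, the order $\sqrt L$ is optimal.

**Inner parameters tending to $1$.** Let $\lambda_n=1/2$ and $s_n=1-(n+1)^{-\alpha}$, with $0<\alpha\le1$. Both conditions on $(s_n)$ in (1) fail. Here $\sigma_n\asymp n$ and $p_n\asymp n^{-\alpha}$, so $K_n\asymp K_n^*\asymp n^\alpha$. Hence
$$R_n\asymp n^{-(1-\alpha)/2}.$$
For $\alpha<1$, bounded orbits are asymptotically regular in every convex metric space, with exactly this worst-case order. For $\alpha=1$, that is $s_n=n/(n+1)$, asymptotic regularity fails in a Banach space, although $\sum\lambda_n(1-\lambda_n)(1-s_n)=\infty$.

## References

1. J.-B. Baillon, R. E. Bruck, The rate of asymptotic regularity is $O(1/\sqrt n)$, *Lecture Notes in Pure and Appl. Math.* 178 (1996), 51–81.
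2. M. Bravo, T. Champion, R. Cominetti, Universal bounds for fixed point iterations via optimal transport metrics, arXiv:2108.00300.
3. M. Bravo, R. Cominetti, Sharp convergence rates for averaged nonexpansive maps, *Israel J. Math.* 227 (2018); arXiv:1606.05300.
4. M. Bravo, R. Cominetti, M. Pavez-Signé, Rates of convergence for inexact Krasnosel'skii–Mann iterations in Banach spaces, *Math. Program.* 175 (2019); arXiv:1705.09340.
5. R. Cominetti, J. A. Soto, J. Vaisman, On the rate of convergence of Krasnosel'skiĭ–Mann iterations and their connection with sums of Bernoullis, *Israel J. Math.* 199 (2014), 757–772.
6. J. P. Contreras, R. Cominetti, Optimal error bounds for nonexpansive fixed-point iterations in normed spaces, *Math. Program.* 199 (2023); arXiv:2108.10969.
7. L. Deng, Convergence of the Ishikawa iteration process for nonexpansive mappings, *J. Math. Anal. Appl.* 199 (1996), 769–775.
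8. S. Dhompongsa, B. Panyanak, On $\Delta$-convergence theorems in CAT(0) spaces, *Comput. Math. Appl.* 56 (2008), 2572–2579.
9. K. R. Foglia, V. Colao, On the rate of asymptotic regularity of iterative methods for nonexpansive mappings in CAT(0) spaces and hyperbolic optimization, arXiv:2510.25363.
10. J. I. Kang, Y. J. Cho, H. Zhou, Convergence theorems of the iterative sequences for nonexpansive mappings, *Commun. Korean Math. Soc.* 19 (2004), no. 2.
11. L. Leuştean, Nonexpansive iterations in uniformly convex $W$-hyperbolic spaces, arXiv:0810.4117.
12. L. Leuştean, An application of proof mining to nonlinear iterations, *Ann. Pure Appl. Logic* 165 (2014), 1484–1500.
13. T. Suzuki, W. Takahashi, On weak convergence to fixed points of nonexpansive mappings in Banach spaces, *RIMS Kôkyûroku* 1031 (1998).
14. W. Takahashi, A convexity in metric space and nonexpansive mappings I, *Kodai Math. Sem. Rep.* 22 (1970), 142–149.
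15. K.-K. Tan, H.-K. Xu, Approximating fixed points of nonexpansive mappings by the Ishikawa iteration process, *J. Math. Anal. Appl.* 178 (1993), 301–308.
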